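# The interior problem for the Radon transform on normed spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U\subset D$ be origin-symmetric convex bodies in $\mathbb R^n$. We determine, in every dimension, when a distribution supported in $D$ is determined by its integrals over the hyperplanes meeting the interior of $U$. In the plane, uniqueness is known to fail exactly when an ellipse fits between the two bodies. We prove that this criterion remains true in $\mathbb R^3$ and is false in high dimensions. The correct condition is that an ellipsoid fit along every polynomial curve of directions. For $U=rD$, the uniqueness threshold lies between $d^{-1}$ and $d^{-1/2}$, where $d$ is the Banach–Mazur distance from $D$ to the Euclidean ball, and both exponents are sharp. As a consequence, the interior problem for the Gaussian Radon transform characterizes Hilbert space up to isomorphism.

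## 1. Introduction

Holmes and Sengupta [HS] study what the Gaussian integrals of a function on a Banach space, taken over a restricted family of hyperplanes, say about the function. They treat the hyperplanes that *miss* a convex set, extending Helgason's support theorem [He]. The hyperplanes that *meet* a convex set give the interior problem of tomography. We show that this problem is governed by the geometry of the norm.

A *body* is an origin-symmetric compact convex set $K\subset\mathbb R^n$ with nonempty interior, and $h_K$ is its support function. For a compactly supported distribution $f$ and $\xi\ne0$, let $R_\xi f$ be the push-forward of $f$ under $x\mapsto\xi\cdot x$. If $f$ is continuous and $|\xi|=1$, then $R_\xi f(p)$ is the integral of $f$ over the hyperplane $\xi\cdot x=p$.

**Definition.** A *ghost* for $(U,D)$ is a nonzero distribution $f$ supported in $D$ such that, for every $\xi\neq0$, $R_\xi f$ vanishes on the interval $|p|<h_U(\xi)$.

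No symmetry is assumed of $f$. A ghost forces $U\subset D$, since otherwise the entire function $\hat f$ vanishes on an open real cone. By dilation and mollification, a nonzero $f\in C_c^\infty(\operatorname{int}D)$ with zero integral over every hyperplane meeting $U$ exists if and only if $(U,\theta D)$ has a ghost for some $\theta<1$. So our results also settle the problem for smooth functions.

### Previous results

- If an ellipsoid lies between $U$ and $D$, the classical radial construction gives a ghost; see [N, §VI.4] and [B1].
- Boman [B1, B2] proved that $(D,D)$ has a ghost only if $D$ is an ellipsoid. He conjectured that smooth ghosts exist for all strictly nested convex domains in the plane.
- Hägg [Hä] disproved this conjecture and solved the planar problem. For open convex sets, not necessarily symmetric, a smooth ghost exists if and only if an ellipse fits between them. For concentric squares the critical ratio is $1/\sqrt2$.

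To my knowledge, no criterion was known for any $n\ge3$. By John's theorem, applying the planar result to projections can never exclude a ghost for $(rK,K)$ when $r<1/\sqrt2$.

### New results

A *curve* is a polynomial map $\xi:\mathbb R\to\mathbb R^n$.

**Theorem 1.** *For bodies $U\subset D$ in $\mathbb R^n$, the following are equivalent.*

(i) *$(U,D)$ has a ghost.*

(ii) *For every curve $\xi$ there is a real polynomial $q$ with*
$$h_U(\xi(t))^2\le q(t)\le h_D(\xi(t))^2\qquad(t\in\mathbb R).$$

(iii) *For every $N$, every curve $\xi$ of degree at most $N$, and all $t_0<\dots<t_{2N+1}$,*
$$\sum_{j\ \rm odd}m_j\,h_U(\xi(t_j))^2\le\sum_{j\ \rm even}m_j\,h_D(\xi(t_j))^2,\qquad m_j=\prod_{k\ne j}|t_j-t_k|^{-1}.$$

Thus uniqueness, when it holds, is certified by the failure of one finite inequality. An ellipsoid lies between $U$ and $D$ exactly when a quadratic form $Q$ satisfies $h_U^2\le Q\le h_D^2$. In that case $q=Q\circ\xi$ works in (ii). The converse depends on the dimension.

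**Theorem 2.** (a) *If $n\le3$, then $(U,D)$ has a ghost if and only if an ellipsoid lies between $U$ and $D$.*

(b) *For every $n\ge64$ there is a pair with a ghost and no intermediate ellipsoid. For $n=2^k\ge8$ there is a pair with a ghost such that no ellipsoid lies between $sU$ and $D$ for any $s\geq e\log n/\sqrt n$.*

The last statement is optimal up to the logarithm, since an ellipsoid always lies between $U/\sqrt n$ and $D$.

Let $d(K)$ be the Banach–Mazur distance from $K$ to the Euclidean ball. Let $r(K)$ be the largest $r$ for which $(rK,K)$ has a ghost; the maximum exists by Theorem 1.

**Theorem 3.** *For every body $K$, in every dimension,*
$$d(K)^{-1}\le r(K)\le d(K)^{-1/2}.$$
*The lower bound is attained by every $\ell_p$ ball: $r(B_p^n)=n^{-|1/2-1/p|}$. The upper bound is sharp up to a constant: for $n=2^k\ge4$ there is a body $K_n\subset\mathbb R^n$ with $d(K_n)=\sqrt n$ and $r(K_n)\ge(12\,d(K_n))^{-1/2}$.*

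For the cube the threshold is exactly $1/\sqrt n$. The upper bound is a dimension-free stability version of Boman's theorem for symmetric bodies, which is the case $r(K)=1$. Section 7 gives the application to the Gaussian Radon transform.

Two questions remain open here: the case of nonsymmetric bodies, and the first dimension, between 4 and 64, in which the ellipsoid criterion fails.

## 2. Barriers

A *pair* $(a,b)$ consists of locally Lipschitz functions $a\le b$ on $\mathbb R^n$, positive off the origin, with $a(s\xi)=s^2a(\xi)$ and $b(s\xi)=s^2b(\xi)$ for real $s$. It has *property* (P) if for every curve $\xi$ there is a polynomial $q$ with $a\circ\xi\le q\le b\circ\xi$. Necessarily $\deg q\le2\deg\xi$, so (P) passes to pointwise limits of pairs.

For $\lambda\in\mathbb C$ and $\xi\in\mathbb R^n$, put
$$\varphi(\lambda,\xi)=\max\{a(\xi)\operatorname{Re}\lambda^2,\ b(\xi)\operatorname{Re}\lambda^2\}.$$
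A *barrier* for $(a,b)$ is a plurisubharmonic (psh) function $\Phi\not\equiv-\infty$ on $\mathbb C^n$ such that
$$\Phi(sz)=s^2\Phi(z)\quad(s\in\mathbb R\setminus\{0\}),\qquad\Phi(\lambda\xi)\le\varphi(\lambda,\xi).$$
Upper semicontinuity and homogeneity give $\Phi(0)=0$ and $\Phi(z)\le M|z|^2$ for some $M$.

Besides classical potential theory and the Paley–Wiener–Schwartz theorem, the proof of Theorem 1 uses three results.

- **Helgason** [He]. If a continuous rapidly decreasing function has zero integral over all hyperplanes missing a compact convex set, it vanishes off that set. By mollification the same holds for compactly supported distributions.
- **Hörmander** [Hö, §4.4]. If $\Phi\not\equiv-\infty$ is psh on $\mathbb C^n$, there is an entire $G\not\equiv0$ with $\int|G|^2e^{-2\Phi}(1+|z|^2)^{-3n}<\infty$.
- **Poletsky** [Po]. If $\psi$ is upper semicontinuous on $\mathbb C^n$, its disc envelope $z\mapsto\inf_F\frac1{2\pi}\int_0^{2\pi}\psi(F(e^{ix}))\,dx$ is psh or identically $-\infty$. The infimum is over maps $F$ holomorphic near the closed unit disc with $F(0)=z$.

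**Lemma 4.** *Let $v$ be psh, with $v(z)\le M|z|^2$ and $v(\lambda\xi)\le\varphi(\lambda,\xi)$. There is $C=C(M,a,b)$ such that*
$$v(\lambda\xi+w)\le\varphi(\lambda,\xi)+CR^2\sqrt\delta$$
*whenever $|\lambda\xi|\le R$, $|w|\le\delta R$ and $0<\delta\le1$.*

*Proof.* By scaling, assume $R=|\lambda|=1$. Write $w=\lambda(x+i\eta e)$ with $x,e$ real, $|e|=1$, $|x|\le\delta$ and $0\le\eta\le\delta$. The subharmonic function
$$\zeta\mapsto v\big(\lambda(\xi+x+\sqrt\delta\,\zeta e)\big)-\varphi(\lambda,\xi)$$
is at most $C\sqrt\delta$ on $[-1,1]$ and at most $C$ on the unit disc. In the upper half-disc, the semicircle has harmonic measure $\frac4\pi\arctan y$ at the point $iy$. Take $y=\eta/\sqrt\delta\le\sqrt\delta$. ∎

## 3. Proof of Theorem 1

### 3.1. From a ghost to a barrier

Let $f$ be a ghost for $(U,D)$ and let $0<\varepsilon<1$. We construct a barrier for
$$a=(1-\varepsilon)^2h_U^2,\qquad b=(1+\varepsilon)^2h_D^2.$$

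Convolve $f$ with a bump function supported in $\varepsilon U$. Then $f$ is smooth and nonzero, and $R_\xi f$ is supported in $\{a(\xi)\le p^2\le b(\xi)\}$. This support condition is preserved by reflection and differentiation. Replacing $f$ by its even part, or by $\partial_1f$ if $f$ is odd, we may assume that $f$ is even and $\|f\|_1=1$. Set
$$G(z)=\int e^{(z\cdot x)^2}f(x)\,dx .$$
Some even moment of $f$ is nonzero, so $G\not\equiv0$.

The function $v=\log|G|$ is even and psh, and $v\le M|z|^2$. Since $G(\lambda\xi)=\int e^{\lambda^2p^2}R_\xi f(p)\,dp$, we also have $v(\lambda\xi)\le\varphi(\lambda,\xi)$.

Let $\Phi$ be the upper semicontinuous regularization of $\sup_{s>0}s^{-2}v(sz)$. It is psh, even, homogeneous of degree two, and at least $v$. Lemma 4 applies to all the functions $s^{-2}v(sz)$ with the same constant, so $\Phi(\lambda\xi)\le\varphi(\lambda,\xi)$. Hence $\Phi$ is a barrier.

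### 3.2. From a barrier to (P)

Let $\Phi$ be a barrier for $(a,b)$. For $c\in\mathbb C$ write $\Phi[c,z]=\Phi(\sqrt c\,z)$, which does not depend on the choice of square root.

For real $\xi$, the function $c\mapsto\Phi[c,\xi]$ is subharmonic, positively homogeneous of degree one, and zero at $0$. It is therefore the support function of a nonempty compact convex set. The bound by $\varphi$ forces this set to be a real interval
$$I(\xi)=[\alpha(\xi),\beta(\xi)]\subset[a(\xi),b(\xi)].$$
Thus
$$\Phi[c,\xi]=\max_{k\in I(\xi)}k\operatorname{Re}c,\qquad I(s\xi)=s^2I(\xi).\tag{1}$$

The following lemma implies (P). It is in the spirit of the theorem of Alexander–Wermer [AW] and Słodkowski [S] on polynomial hulls with convex fibres.

**Lemma 5.** *Let $\xi$ be a curve of degree at most $N$, let $t_0\in\mathbb R$, and let $k\in I(\xi(t_0))$. There is a polynomial $q$ of degree at most $2N$ with $q(t_0)=k$ and $q(t)\in I(\xi(t))$ for all real $t$.*

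*Proof.* The polynomials of degree at most $2N$ with $q(t_0)=k$ form an affine space of dimension $2N$. By Helly's theorem and compactness, it suffices to satisfy the constraints at any $2N+1$ further distinct points $t_1,\dots,t_{2N+1}$.

Put $\Pi(t)=\prod_{j\ge1}(t-t_j)$. Lagrange interpolation gives
$$q(t_0)=\sum_{j\ge1}c_jq(t_j),\qquad c_j=\frac{\Pi(t_0)}{(t_0-t_j)\Pi'(t_j)}.$$
So it suffices to prove $I(\xi(t_0))\subset\sum_jc_jI(\xi(t_j))$. By (1), this means
$$\Phi[\epsilon,\xi(t_0)]\le\sum_{j\ge1}\Phi[\epsilon c_j,\xi(t_j)]\qquad(\epsilon=\pm1).\tag{2}$$

Define
$$s(t)=-i\epsilon(t-t_0)\frac{\Pi(t_0)}{\Pi(t)},\qquad w(t)=\Phi[s(t),\xi(t)].$$
The function $w$ is subharmonic in the upper half-plane. It is bounded above near infinity, because $|s||\xi|^2$ is bounded there. At a real point other than $t_1,\dots,t_{2N+1}$, the number $s(t)$ is purely imaginary, so $\limsup w\le0$ by (1) and upper semicontinuity.

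The residue of $s$ at $t_j$ is $i\epsilon c_j(t_j-t_0)^2$. Put
$$A_j=(t_j-t_0)^2\,\Phi[\epsilon c_j,\xi(t_j)].$$
Homogeneity, upper semicontinuity and (1) give
$$\rho\,w(t_j+\rho e^{i\theta})\le A_j\sin\theta+o(1)\qquad(\rho\to0),$$
uniformly for $0\le\theta\le\pi$. Consequently the positive part of
$$w(t)-\sum_{j\ge1}A_j\frac{\operatorname{Im}t}{|t-t_j|^2}$$
is $o(|t-t_j|^{-1})$ at each pole, tends to zero at all other real points, and is bounded near infinity. By the Phragmén–Lindelöf principle it vanishes.

Set $t=t_0+iy$ and divide by $y$. This gives
$$V(t_0+iy)\le\sum_{j\ge1}\frac{A_j}{(t_j-t_0)^2+y^2},\qquad V(t):=\Phi\Big[\epsilon\frac{\Pi(t_0)}{\Pi(t)},\xi(t)\Big].$$
The function $V$ is subharmonic in a full neighbourhood of $t_0$. A segment is non-thin at its endpoint [R, §3.8], so $V(t_0)=\limsup_{y\downarrow0}V(t_0+iy)$. This proves (2). ∎

### 3.3. From (P) to a barrier

Assume (P). The substitution $t=\tan(x/2)$ gives its trigonometric form: if $\xi(x)$ is an $\mathbb R^n$-valued trigonometric polynomial of degree at most $N$, then a trigonometric polynomial of degree at most $2N$ lies between $a\circ\xi$ and $b\circ\xi$.

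For $z\in\mathbb C^n$, let $\mathcal Q(z)$ be the set of $(c_0,c)\in\mathbb R\times\mathbb C$ such that
$$a(\operatorname{Re}e^{-i\tau}z)\le c_0+\tfrac12\operatorname{Re}(e^{-2i\tau}c)\le b(\operatorname{Re}e^{-i\tau}z)\qquad(\tau\in\mathbb R).\tag{3}$$
This set is nonempty: use the trigonometric form with $N=1$ and average over $\tau$ and $\tau+\pi$. The sets $\mathcal Q(z)$ are locally bounded and have closed graph. Hence
$$\psi(z)=\max\{\operatorname{Re}c:(c_0,c)\in\mathcal Q(z)\}$$
is upper semicontinuous. It is also even and homogeneous of degree two.

If $z=e^{i\theta}\xi$ with $\xi$ real, the middle term of (3) has a double zero at $\tau=\theta+\pi/2$. It therefore equals $k\cos^2(\tau-\theta)$ with $a(\xi)\le k\le b(\xi)$, and $c=ke^{2i\theta}$. Thus $\psi(\lambda\xi)\le\varphi(\lambda,\xi)$.

We claim that every polynomial map $F:\mathbb C\to\mathbb C^n$ with $F(0)=0$ satisfies
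$$\int_0^{2\pi}\psi(F(e^{ix}))\,dx\ge0.\tag{4}$$

Put $\Xi(x,\tau)=\operatorname{Re}\big(e^{-i\tau}F(e^{ix})\big)$. Since $F(0)=0$, the trigonometric polynomial $\Xi(x,Nx)$ has degree at most $N-1$ for large $N$. Choose a trigonometric polynomial $q_N$ of degree at most $2N-2$ with
$$a(\Xi(x,Nx))\le q_N(x)\le b(\Xi(x,Nx)).$$

Push the measure $q_N\,dx/2\pi$ forward to the torus by $x\mapsto(x,Nx)$. The push-forwards of $dx/2\pi$ converge weakly to Haar measure. So a subsequence of our measures converges to a measure with a density $q$ satisfying
$$a(\Xi(x,\tau))\le q(x,\tau)\le b(\Xi(x,\tau))\quad\text{a.e.}$$
Its Fourier coefficients are $\hat q(k,l)=\lim\hat q_N(k+lN)$. They vanish for $|l|\ge3$ and for $(k,l)=(0,-2)$. Thus
$$q(x,\tau)=\sum_{|l|\le2}g_l(x)e^{il\tau},\qquad\int_0^{2\pi}g_{-2}\,dx=0 .$$
Averaging over $\tau$ and $\tau+\pi$ shows that $(g_0(x),4g_{-2}(x))\in\mathcal Q(F(e^{ix}))$ for almost every $x$. So $\psi(F(e^{ix}))\ge4\operatorname{Re}g_{-2}(x)$, which proves (4).

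By polynomial approximation and Fatou's lemma, (4) holds for every $F$ holomorphic near the closed disc with $F(0)=0$. The disc envelope $\Phi$ of $\psi$ therefore satisfies $\Phi(0)\ge0$, and it is psh by Poletsky's theorem. It inherits the homogeneity of $\psi$, and $\Phi\le\psi$. Hence $\Phi$ is a barrier.

### 3.4. From a barrier to a ghost

Let $\Phi$ be a barrier for $(a,b)=(h_U^2,h_D^2)$, and take $G$ from Hörmander's theorem. Apply the mean value inequality on the ball of radius $(1+|z|)^{-3}$ about $z$, and use Lemma 4 with $R=1+|z|$ and $\delta=R^{-4}$. For some $C$ and $m$ we obtain
$$|G(z)|\le Ce^{C|z|^2},\qquad|G(\lambda\omega)|\le C(1+|\lambda|)^me^{\varphi(\lambda,\omega)}\quad(\omega\in S^{n-1}).\tag{5}$$
Replacing $G$ by its even part, or by $z_1G$ if $G$ is odd, we may assume that $G$ is even.

Write $G=\sum_kP_k/k!$, with $P_k$ homogeneous of degree $2k$. Cauchy's estimates give $|P_k(z)|\le C^{k+1}|z|^{2k}$. Therefore
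$$E(z)=\sum_k\frac{(-1)^kP_k(z)}{(2k)!}$$
is a nonzero entire function of exponential type.

By (5) and the Paley–Wiener–Schwartz theorem,
$$G(\sqrt c\,\omega)=\langle\sigma_\omega(y),e^{cy}\rangle$$
for a distribution $\sigma_\omega$ supported in $[a(\omega),b(\omega)]$. The $\sigma_\omega$ are bounded in one Sobolev space of negative order, and are supported in one compact subset of $(0,\infty)$. Since $\langle\sigma_\omega,y^k\rangle=P_k(\omega)$,
$$E(\rho\omega)=\langle\sigma_\omega,\cos(\rho\sqrt y)\rangle.\tag{6}$$

It follows that $E$ has polynomial growth on $\mathbb R^n$. Hence $E=\hat f$ for a nonzero compactly supported distribution $f$. The Fourier transform of $R_\omega f$ is $\rho\mapsto E(\rho\omega)$, so by (6) the support of $R_\omega f$ lies in $\{a(\omega)\le p^2\le b(\omega)\}$. Helgason's theorem gives $\operatorname{supp}f\subset D$. So $f$ is a ghost.

### 3.5. Conclusion

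If (i) holds, §§3.1 and 3.2 give (P) for $((1-\varepsilon)^2h_U^2,(1+\varepsilon)^2h_D^2)$. Letting $\varepsilon\to0$ gives (ii). Sections 3.3 and 3.4 show that (ii) implies (i).

By Helly's theorem, (ii) holds if and only if, for every curve of degree at most $N$, the constraints can be met at any $2N+2$ points. Values $q_j$ at $t_0<\dots<t_{2N+1}$ come from a polynomial of degree at most $2N$ exactly when $\sum_j(-1)^jm_jq_j=0$. Such values exist in the prescribed intervals exactly when (iii) holds together with the inequality obtained by exchanging odd and even indices. The substitution $t\mapsto-t$ makes this exchange. So (ii) and (iii) are equivalent. ∎

In particular, a ghost for $(U,D)$ yields a barrier for the exact pair $(a,b)=(h_U^2,h_D^2)$. The next two sections use the intervals $I(\xi)$ of this barrier.

## 4. Dimension three: proof of Theorem 2(a)

An intermediate ellipsoid gives (ii), and hence a ghost. Conversely, suppose there is a ghost. We seek a quadratic form $Q$ with $a\le Q\le b$. The case $n=1$ is trivial, and for $n=2$ apply (ii) to $\xi(t)=(1,t)$.

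Let $n=3$. Choose a countable dense subset of $\mathbb{RP}^2$ with no three points collinear and no six on a conic. By continuity of $a$ and $b$, it suffices to achieve $Q(\xi)\in I(\xi)$ on this set. Quadratic forms make up a six-dimensional space. So by Helly's theorem and compactness it suffices to treat seven points $\xi_1,\dots,\xi_7$.

There is a relation $\sum_ic_iQ(\xi_i)=0$ valid for all $Q$. Every $c_i$ is nonzero, since any six of the evaluations are independent. Renumber so that $c_1c_2>0$.

Let $\Gamma=\{Q_0=0\}$ be the conic through $\xi_3,\dots,\xi_7$; it is nonsingular. Let $L$ be the line through $\xi_1,\xi_2$. The relation gives $Q_0(\xi_1)Q_0(\xi_2)<0$. So $L$ meets $\Gamma$ in two distinct real points, represented by vectors $p,p'$.

Let $S_L$ be the set of values $(Q(p),Q(p'))$ of the forms that satisfy $Q(\xi)\in I(\xi)$ at $\xi_1,\xi_2,p,p'$. Define $S_\Gamma$ in the same way using $\xi_3,\dots,\xi_7,p,p'$. Both are convex subsets of the rectangle $I(p)\times I(p')$.

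After removing one irrelevant point from each, $L$ and $\Gamma$ are parametrized by curves linearly equivalent to $(1,t,0)$ and $(1,t,t^2)$. Every polynomial of degree at most $2$, respectively $4$, is the restriction of a quadratic form to that curve. Lemma 5 therefore shows that $S_L$ and $S_\Gamma$ each project onto both sides of the rectangle.

Thus $S_L$ contains a segment joining the left and right sides, and $S_\Gamma$ contains a segment joining the top and bottom. These segments meet. Let $Q_L$ and $Q_\Gamma$ be forms representing a common point.

On $L$, the form $Q_L-Q_\Gamma$ vanishes at $p$ and $p'$, so it equals $\kappa Q_0$ there for some real $\kappa$. The form $Q_\Gamma+\kappa Q_0$ agrees with $Q_L$ on $L$ and with $Q_\Gamma$ on $\Gamma$. It satisfies all seven constraints. ∎

## 5. Type and cotype

**Proposition 6.** *If $(U,D)$ has a ghost, then for all vectors $u_1,\dots,u_m$ and independent uniform random signs $\epsilon_i$,*
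$$\sum_ih_U(u_i)^2\le\mathbb E\,h_D\Big(\sum_i\epsilon_iu_i\Big)^2,\qquad\mathbb E\,h_U\Big(\sum_i\epsilon_iu_i\Big)^2\le\sum_ih_D(u_i)^2.\tag{7}$$

*Proof.* Apply Lemma 5 to $\xi(t)=u+tw$ with $q(0)=\beta(u)$. Letting $t\to\infty$ shows that the coefficient of $t^2$ in $q$ lies in $[a(w),b(w)]$. Evaluating at $t=\pm1$ gives
$$\beta(u+w)+\beta(u-w)\ge2\beta(u)+2a(w).$$
Choosing $q(0)=\alpha(u)$ instead gives
$$\alpha(u+w)+\alpha(u-w)\le2\alpha(u)+2b(w).$$
By induction, $\mathbb E\,\beta(\sum\epsilon_iu_i)\ge\sum a(u_i)$ and $\mathbb E\,\alpha(\sum\epsilon_iu_i)\le\sum b(u_i)$. Now use $a\le\alpha\le\beta\le b$. ∎

**Proof of the bounds in Theorem 3.** An ellipsoid lies between $K/d(K)$ and $K$, so $r(K)\ge1/d(K)$.

If $(rK,K)$ has a ghost, (7) says that the type 2 and cotype 2 constants of $(\mathbb R^n,h_K)$ are both at most $1/r$. By Kwapień's theorem [K; Pi, Ch. 3], the distance of a normed space from Hilbert space is at most the product of these constants. This distance is invariant under duality, so $d(K)\le r^{-2}$.

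For $K=B_p^n$ we have $h_K=\|\cdot\|_{p'}$, where $1/p+1/p'=1$. Taking $u_i=e_i$ in (7) gives $r^2n\le n^{2/p'}$ and $r^2n^{2/p'}\le n$. Hence $r\le n^{-|1/2-1/p|}$. Equality follows from $d(B_p^n)\le n^{|1/2-1/p|}$. ∎

## 6. Ghosts without ellipsoids

Write $\delta_wg(u)=g(u+w)+g(u-w)-2g(u)$.

**Proposition 7.** *Let $n\ge3$, and let $(a,b)$ be a pair such that*
$$\delta_wa(v)\le\delta_wb(u)\qquad\text{for all }u,v,w\in\mathbb R^n.\tag{8}$$
*Then $(a,b)$ has property* (P).

*Proof.* Average $a\circ g$ and $b\circ g$ against the same smooth probability density on $GL_n(\mathbb R)$, concentrated near the identity. Then add $\varepsilon|\xi|^2$ to $b$. These operations preserve (8), and (P) passes to limits. So we may assume that $a$ and $b$ are smooth off the origin and that
$$\tfrac12D^2b(u)-\tfrac12D^2a(v)\ge\varepsilon\,\mathrm{Id}\qquad(u,v\ne0).\tag{9}$$

By §3.2 it suffices to construct a barrier. For $z=u+iv$ put
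$$u_\theta=u\cosh\theta+v\sinh\theta,\qquad v_\theta=u\sinh\theta+v\cosh\theta,$$
$$g_z(\theta)=b(u_\theta)-a(v_\theta),\qquad\Psi(z)=\inf_{\theta\in\mathbb R}g_z(\theta).$$
The function $\Psi$ is upper semicontinuous, even and homogeneous of degree two. Every real quadratic form $Q$ satisfies
$$Q(u_\theta)-Q(v_\theta)=\operatorname{Re}Q(z).\tag{10}$$

Suppose $z=\lambda\xi$ with $\xi$ real. If $\operatorname{Re}\lambda^2>0$, choose $\theta$ with $v_\theta=0$. If $\operatorname{Re}\lambda^2<0$, choose $\theta$ with $u_\theta=0$. If $\operatorname{Re}\lambda^2=0$, both vectors tend to zero as $\theta$ tends to one of $\pm\infty$. In each case $\Psi(\lambda\xi)\le\varphi(\lambda,\xi)$.

We show that $\Psi$ is psh on the open set $\Omega$ where $u$ and $v$ are linearly independent. Put $B=\frac12D^2b(u_\theta)$, $A=\frac12D^2a(v_\theta)$ and $\Delta=B-A$. Euler's identity gives
$$g_z'(\theta)=2\Delta[u_\theta,v_\theta],\qquad g_z''(\theta)=2\Delta[u_\theta,u_\theta]+2\Delta[v_\theta,v_\theta].$$
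By (9), $g_z''\ge2\varepsilon|u+v|\,|u-v|>0$. So $g_z$ has a unique minimizer, which depends continuously on $z\in\Omega$.

Fix $z\in\Omega$. Let $(u_*,v_*)$ be the pair $(u_\theta,v_\theta)$ at the minimizer, and evaluate $A,B,\Delta$ there. Then $u_*$ and $v_*$ are orthogonal for the inner product $\Delta$. Take the $\Delta$-orthogonal decomposition
$$\mathbb R^n=\mathbb Ru_*\oplus\mathbb Rv_*\oplus Z,$$
and define
$$Q=A+\big(\Delta|_{\mathbb Ru_*}\oplus0\oplus\tfrac12\Delta|_Z\big).$$
Then $B-Q\ge0$ has kernel exactly $\mathbb Ru_*$, and $Q-A\ge0$ has kernel exactly $\mathbb Rv_*$.

The homogeneous function $b-Q$ therefore has zero value and zero gradient at $u_*$, and its Hessian there is positive definite on $u_*^\perp$. So $b\ge Q$ near $u_*$. Likewise $a\le Q$ near $v_*$, with equality at $v_*$. By (10) and continuity of the minimizer,
$$\Psi(z')\ge\operatorname{Re}Q(z')\quad\text{for }z'\text{ near }z,$$
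with equality at $z$. Since $\operatorname{Re}Q$ is pluriharmonic, $\Psi$ satisfies the local submean inequality on complex lines. Hence it is psh on $\Omega$.

Apart from the origin, the complement of $\Omega$ is a real submanifold of codimension $n-1\ge2$. It is therefore removable for subharmonic functions that are locally bounded above, in every system of complex linear coordinates. So $\Psi|_\Omega$ extends by upper limits to a psh function $\Phi$ on $\mathbb C^n$. Upper semicontinuity of $\Psi$ gives $\Phi\le\Psi$, so $\Phi$ is a barrier. ∎

We now use the sharp convexity inequalities [BCL]. For $1<p\le2$,
$$\delta_w\|\cdot\|_p^2\ge2(p-1)\|w\|_p^2,\qquad\delta_w\|\cdot\|_{p'}^2\le2(p'-1)\|w\|_{p'}^2.\tag{11}$$
Let $n=2^k$ and let $W$ be a Hadamard matrix, with entries $\pm1$ and $W^{\mathsf T}W=n\,\mathrm{Id}$. Riesz–Thorin interpolation gives
$$\|Ww\|_{p'}\le n^{1/p'}\|w\|_p.\tag{12}$$
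The vectors $f_j=n^{-1/2}W^{\mathsf T}e_j$ form an orthonormal basis, and $Wf_j=\sqrt n\,e_j$. So every quadratic form satisfies
$$\sum_jQ(e_j)=\sum_jQ(f_j).\tag{13}$$

**Proof of Theorem 2(b).** Define $U$ and $D$ by
$$h_U(\xi)=(p-1)n^{-1/p'}\|W\xi\|_{p'},\qquad h_D(\xi)=\|\xi\|_p .$$
Since $(p-1)(p'-1)=1$, (11) and (12) give
$$\delta_wh_U^2(v)\le2(p-1)\|w\|_p^2\le\delta_wh_D^2(u).$$
By Proposition 7 and Theorem 1, $(U,D)$ has a ghost.

If $s^2h_U^2\le Q\le h_D^2$, then (13) forces
$$s^2(p-1)^2n^{1-2/p'}\le1.\tag{14}$$
For $n=64$ and $p=9/5$ we have $(p-1)^2n^{1-2/p'}=\frac{16}{25}\,4^{1/3}>1$. So $s=1$ is impossible.

In any larger dimension, add the squared Euclidean norm of the extra coordinates to both $h_U^2$ and $h_D^2$. This preserves (8) and the absence of an intermediate form.

Finally, for $n\ge8$ take $p'=\log n$. Then (14) gives $s\le e(\log n-1)/\sqrt n$. ∎

**Proof of sharpness in Theorem 3.** Define $K_n$ by its support function
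$$h(\xi)=\max\{\|\xi\|_{4/3},\ \|W\xi\|_\infty\}.$$
Then $h(e_j)=1$ and $h(f_j)=\sqrt n$. If $Q\le h^2\le d^2Q$, then (13) gives $d^2\ge n$. With John's theorem, $d(K_n)=\sqrt n$.

Put
$$a(\xi)=\sqrt n\,\|\xi\|_2^2+\|W\xi\|_4^2,\qquad b(\xi)=12\sqrt n\,\|\xi\|_{4/3}^2 .$$
By (11) and (12),
$$\tfrac12\delta_wa(v)\le\sqrt n\,\|w\|_2^2+3\|Ww\|_4^2\le4\sqrt n\,\|w\|_{4/3}^2\le\tfrac12\delta_wb(u).$$
So $(a,b)$ has property (P). Since $\|\xi\|_{4/3}\le n^{1/4}\|\xi\|_2$, we have
$$h^2\le a\le b\le12\sqrt n\,h^2.$$
Theorem 1 now gives $r(K_n)\ge(12\sqrt n)^{-1/2}$. ∎

The cube and $K_n$ are at the same distance $\sqrt n$ from the Euclidean ball, yet their thresholds have orders $n^{-1/2}$ and $n^{-1/4}$.

## 7. The Gaussian Radon transform

Let $X$ be a real separable Banach space with a nondegenerate centred Gaussian measure $\mu$. For bounded continuous $f$, the Gaussian Radon transform $\mathcal Gf(\ell,p)$ of [HS] is the continuous version of $\mathbb E_\mu[f\mid\ell=p]$, where $0\ne\ell\in X^*$.

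**Corollary 8.** *The space $X$ is isomorphic to a Hilbert space if and only if there is $r\in(0,1)$ with the following property. For every nonzero finite-dimensional $Y\subset X^*$, there is a nonzero bounded continuous function $f$ on $X$, depending only on the functionals in $Y$, such that*
$$\mathcal Gf(\ell,p)=0\qquad\text{whenever }\ell\in Y,\ \|\ell\|=1,\ |p|\notin[r,1].$$
*In that case $X$ is $r^{-2}$-isomorphic to a Hilbert space.*

*Proof.* Let $\pi:X\to Y^*$ be the canonical surjection, $\gamma$ the density of $\pi_*\mu$, and $K$ the unit ball of $Y^*$. Then $h_K$ is the norm of $Y$. If $f=g\circ\pi$, then $R_\ell(g\gamma)(p)$ equals $\mathcal Gf(\ell,p)$ times the density of $\ell$ at $p$, which is positive.

Suppose the stated property holds. By Helgason's theorem $g\gamma$ is supported in $K$, so it is a ghost for $(rK,K)$. By Proposition 6, every $Y$, and hence $X^*$, has type 2 and cotype 2 constants at most $1/r$. Kwapień's theorem and duality give the conclusion.

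Conversely, suppose $X$ is $C$-isomorphic to a Hilbert space. Then $r(K)\ge1/C$ for every $Y$. So $(K/(2C),K)$ has a smooth ghost $g_0$, and $f=(g_0/\gamma)\circ\pi$ has the required property with $r=1/(2C)$. ∎
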